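\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Step[1]{\par\medskip\noindent {\sc Step~#1.}\quad}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Flat and stable blowup]{Flat and stable blowup for a Schr\"odinger equation with nonlinear source term, for all powers and dimensions}
\author{Claude}
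\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the equation
\[
u_t=i\Delta u+\lambda|u|^\alpha u\quad\text{on }\R^N,\qquad \Re\lambda=1,
\]
with no restriction on $N\ge1$ or $\alpha>0$. We construct smooth solutions that blow up exactly on a given compact set, and we determine how flat the profile must be: a smooth solution asymptotic to $(|x|^k-\alpha t)^{-\lambda/\alpha}$ exists if and only if $k\in\{4,6,8,\dots\}$.

At the borderline $k=2$ a logarithmic correction appears. If $\Im\lambda\le0$, every sufficiently large multiple of a suitable nonvanishing function, whose modulus has a single nondegenerate maximum, leads to blowup at one point with an explicit universal profile. For $H^1$-subcritical powers, this blowup occurs for a nonempty open set of initial values in $H^1(\R^N)$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is finite-time blowup for the equation
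\begin{equation}\label{NLS}
u_t=i\Delta u+\lambda|u|^\alpha u
\end{equation}
on $\R^N$, where
\begin{equation}\label{range}
N\ge1,\qquad\alpha>0,\qquad\lambda=1+i\mu,\quad\mu\in\R .
\end{equation}
Any $\lambda$ with $\Re\lambda>0$ is reduced to this form by multiplying $u$ by a constant. Given $\phi\ge0$, the function
\begin{equation}\label{defU}
U(t,x)=(-\alpha t+\phi(x))^{-\frac\lambda\alpha},\qquad t<0,\ x\in\R^N,
\end{equation}
solves $U_t=\lambda|U|^\alpha U$ and blows up at $t=0$ on the zero set of $\phi$.

Cazenave, Martel and Zhao~\cite{CMZ} constructed solutions of~\eqref{NLS} such that $\|u(t)-U(t)\|_{H^1}\to0$ as $t\uparrow0$. They assume that $\lambda=1$, $\alpha\ge2$, $(N-2)\alpha\le4$, and that $\phi$ has finitely many zeros, of order $k>10$. Kawakami and Machihara~\cite{KM} reached $\alpha>1$ and some complex $\lambda$; see also Kita~\cite{Kita} for small data in one dimension. Cazenave, Han and Martel~\cite{CHM} obtained blowup on any compact set, for every $\mu$, when $(N-2)\alpha<4$. Liu and Zhang~\cite{LZ} extended this to $(N-4)\alpha<4$. In~\cite{CHM,CMZ,KM,LZ} the power is bounded in high dimensions and $k$ must be large. Moreover, the solutions are built backwards from the blow-up time, which gives no information on nearby initial values. We address these three points.

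We begin with the simplest profile, for which we find the exact range of $k$. In local statements, a solution is a continuous function that satisfies~\eqref{NLS} in the sense of distributions.

\begin{thm}\label{thm1}
Assume~\eqref{range}. Let $A,k>0$ and let $U$ be given by~\eqref{defU} with $\phi(x)=A|x|^k$. Consider solutions $u$ of~\eqref{NLS} on $[-T,0)\times\{|x|\le\rho\}$, for some $T,\rho>0$, such that
\begin{equation}\label{ratio}
u(t,x)/U(t,x)\to1\quad\text{as }(t,x)\to(0,0).
\end{equation}
\begin{enumerate}[{\rm (i)}]
\item If $k\le2$, there is no such solution.
\item There is such a solution which is $C^\infty$ on $([-T,0]\times\{|x|\le\rho\})\setminus\{(0,0)\}$ if and only if $k\in\{4,6,8,\dots\}$.
\end{enumerate}
\end{thm}

The existence part follows from a result for general profiles, which is global in space. Let $\nu>\frac N2$ and let $\phi\in C^\infty(\R^N,[0,\infty))$ satisfy
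\begin{equation}\label{H1}
\phi(x)\gtrsim|x|^{\alpha\nu},\qquad|\partial^\beta\phi(x)|\le C_\beta|x|^{-|\beta|}\phi(x)
\end{equation}
for all $\beta$, outside some ball. We assume that $K=\{\phi=0\}$ is not empty and that, for some real number $k>2$,
\begin{equation}\label{H2}
|\nabla\phi|\lesssim\phi^{1-\frac1k}\quad\text{near }K .
\end{equation}

\begin{thm}\label{thm2}
Assume~\eqref{range}, \eqref{H1} and~\eqref{H2}, and let $U$ be given by~\eqref{defU}. There exist $T>0$ and a solution $u\in\bigcap_jC([-T,0),H^j(\R^N))$ of~\eqref{NLS}, which is $C^\infty$ on $([-T,0]\times\R^N)\setminus(\{0\}\times K)$, such that
\begin{equation}\label{mainest}
\Bigl|\partial_x^\beta\Bigl(\frac uU-1\Bigr)\Bigr|\le C_{\beta,\delta}\min\{1,-\alpha t+\phi\}^{\delta-\frac{|\beta|}k}\quad\text{on }[-T,0)\times\R^N
\end{equation}
for all $\beta$ and all $0<\delta<1-\frac2k$. In particular, $u$ blows up at $t=0$ exactly on $K$.

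On the other hand, if $\phi\ge0$ is any $C^2$ function with $\phi(x_0)=0$ and $D^2\phi(x_0)\ne0$, then no solution satisfies $u/U\to1$ as $(t,x)\to(0,x_0)$.
\end{thm}

The profiles of~\cite{CMZ} need not be smooth, and the conclusion there is convergence in $H^1$. For that conclusion, too, we find the exact range.

\begin{prop}\label{prop3}
Let $\lambda=1$, $(N-2)\alpha\le4$, and $\phi(x)=A|x|^k$ with $A>0$, $k>\frac{N\alpha}2$. There is a solution $u\in C([-1,0),H^1(\R^N))$ of~\eqref{NLS} with $\|u(t)-U(t)\|_{H^1}\to0$ as $t\uparrow0$ if and only if
\[
\gamma:=1-\frac1\alpha-\frac{6-N}{2k}>0 .
\]
In this case one can achieve $\|u(t)-U(t)\|_{H^1}\lesssim(-t)^\gamma$.
\end{prop}

The excluded value $k=2$ is the natural one for the Cauchy problem, since the maximum of a typical function is nondegenerate. To describe what happens there, fix $\nu>\frac N2$ and let $X\subset H^{m+n}(\R^N)$ be the Banach space with norm
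\[
\|u\|_X=\|\jb x^\nu u\|_{L^\infty}+\|\jb x^{\nu+1}\nabla u\|_{L^\infty}+E(u),\qquad
E(u)^2=\sum_{l=0}^n\|\jb x^{n-l}D^{m+l}u\|_{L^2}^2 .
\]
The integers $m>n$ are fixed in~\eqref{mn} below. The set $\cO=\{u\in X;\ \inf\jb x^\nu|u|>0\}$ is open in $X$ and contains $\jb x^{-\nu}$. For $\mu\le0$ we define
\begin{equation}\label{bstar}
(\varsigma,b_*)=
\begin{cases}
\Bigl(1,\ \dfrac{\alpha^2}{4|\mu|(\alpha+2)}\Bigr)&\mu<0,\\[3mm]
\Bigl(\dfrac12,\ \dfrac{\alpha^2}{4\sqrt{N\alpha(2\alpha+3)+4(\alpha+1)^2}}\Bigr)&\mu=0 .
\end{cases}
\end{equation}

\begin{thm}\label{thm4}
Assume~\eqref{range} and $\mu\le0$. Let $\psi\in\cO$ be such that $|\psi|$ attains its maximum at only one point, with negative definite Hessian. There exists $A_0$, which is uniform on a neighborhood of $\psi$ in $X$, such that the following holds for $A\ge A_0$.
\begin{enumerate}[{\rm (i)}]
\item The solution of~\eqref{NLS} with $u(0)=A\psi$ blows up at a finite time $T$. There exist $x_*\in\R^N$ and a real function $\Theta(t)$ such that
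\begin{equation}\label{profile}
(T-t)^{\frac1\alpha}e^{-i\Theta(t)}u\bigl(t,x_*+z\sqrt{(T-t)|\log(T-t)|^\varsigma}\bigr)\longrightarrow(\alpha+b_*|z|^2)^{-\frac\lambda\alpha}
\end{equation}
as $t\uparrow T$, uniformly in $z\in\R^N$. Outside any neighborhood of $x_*$, $u$ stays bounded and converges pointwise to a function $u_*$, and
\begin{equation}\label{final}
|u_*(x)|\sim\Bigl(\frac{b_*|x-x_*|^2}{(2|\log|x-x_*||)^\varsigma}\Bigr)^{-\frac1\alpha}\quad\text{as }x\to x_* .
\end{equation}
\item Suppose $(N-2)\alpha<4$. For every $u_0$ in a neighborhood of $A\psi$ in $H^1(\R^N)$, the $H^1$ solution of~\eqref{NLS} with $u(0)=u_0$ blows up at a finite time $T$, and~\eqref{profile} holds in $L^{\alpha+2}(\R^N)$ for some $x_*$ and $\Theta$.
\end{enumerate}
\end{thm}

\begin{rem}
We add a few observations on these statements.
\begin{enumerate}[{\rm (i)}]
\item Every nonempty compact set $K$ occurs in Theorem~\ref{thm2}. Take $\phi=\phi_0^4$, where $\phi_0\ge0$ is smooth, vanishes exactly on $K$, and equals $|x|^{N\alpha}$ for large $|x|$.

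\item If $\phi$ satisfies~\eqref{H1} and is real analytic near $K$, then a solution with $u/U\to1$ at $\{0\}\times K$ exists \emph{if and only if} $D^2\phi=0$ on $K$. Indeed, in that case \L ojasiewicz's inequality gives $|D^2\phi|\lesssim\phi^a$ near $K$ for some $0<a\le\frac13$. Since $\phi\ge0$, Taylor's formula yields $r|\nabla\phi|\lesssim\phi+r^2\phi^a+r^3$, and the choice $r=\phi^{(1-a)/2}$ proves~\eqref{H2}.

\item For $\phi=A|x|^k$ with $k\ge4$ even and $k>\frac{N\alpha}2$, \eqref{mainest} gives $\|u\|_{L^2}\sim\|U\|_{L^2}$ and $\|\nabla u\|_{L^2}\sim\|\nabla U\|_{L^2}$. These are the rates of~\cite{CMZ}. The final value in Theorem~\ref{thm2} is $\phi^{-\lambda/\alpha}(1+O(\phi^\delta))$; unlike in~\cite{CHM,CMZ}, it is prescribed only to leading order.

\item For $\lambda=1$, Proposition~\ref{prop3} shows that convergence in $H^1$ fails at $\alpha=1$, a case left open in~\cite{KM}. Its existence proof also covers the profiles with several zeros of~\cite[Theorem~1.2]{CMZ}.

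\item We have no analogue of Theorem~\ref{thm4} for $\mu>0$, because the law~\eqref{lawneg} below then has the wrong sign. Nor do we decide whether \emph{every} nonzero solution blows up in finite time when $\alpha<\frac2N$; see~\cite{CCDW}.
\end{enumerate}
\end{rem}

To prove Theorem~\ref{thm2}, we refine $U$ by solving linear ODEs, as in~\cite{CHM}. There the ODEs are integrated from $t=0$. This produces terms like $\Delta\phi\log\phi$, whose limited regularity forces $k$ to be large. We first solve the ODEs in an algebra generated by $W^{\pm1}$ and $\log W$, where $W=-\alpha t+\phi$, so that no regularity is lost. Expansions of this Fuchsian type were used for wave equations in~\cite{KL}; see also the recent work~\cite{KaLi}. Following Cazenave and Naumkin~\cite{CN}, we work with solutions that do not vanish, along which the nonlinearity is smooth for every $\alpha$.

Theorem~\ref{thm4} is proved forwards in time. We fix the modulation parameters by the $2$-jet of $|u|$ at its maximum, an idea taken from Chen, Hou, Nguyen and Wang~\cite{CHNW}. We also use the damping of high Sobolev norms in self-similar variables, as is done for instance in~\cite{MRRS}. For part~(ii), local smoothing shows that only a smooth and localized part of an $H^1$ perturbation is amplified. We transfer this part to the smooth solution as a forcing term.

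For the nonlinear heat equation, the alternative between an even exponent $k\ge4$ and a logarithmic correction is classical~\cite{BK,HV}, and the second behavior is stable~\cite{MZ}. For the complex Ginzburg-Landau equation with diffusion, stable blowup with $\varsigma=1$ is obtained in~\cite{CHNW,MaZ}, and with $\varsigma=\frac12$ in~\cite{DNZ,NZ}. Those proofs use the diffusion. When it tends to zero, the constants of~\cite{MaZ} and (for $N=1$) of~\cite{DNZ} formally converge to~\eqref{bstar}.

Section~\ref{s2} contains estimates of the nonlinearity and the local theory in $X$. The approximate solution is built in Section~\ref{s3}. Theorems~\ref{thm1} and~\ref{thm2} and Proposition~\ref{prop3} are proved in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} contain the proof of Theorem~\ref{thm4}.

\section{The nonlinearity and the Cauchy problem}\label{s2}

Let $g(z)=|z|^\alpha z$. Its real differential satisfies $|dg(z)|\le(\alpha+1)|z|^\alpha$. We set
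\[
\cR_j(v)=D^jg(v)-dg(v)D^jv .
\]
On a bounded Lipschitz domain we have the Gagliardo-Nirenberg inequalities
\begin{align}
\|D^if\|_{L^{2j/i}}&\lesssim\|f\|_{L^\infty}^{1-i/j}(\|D^jf\|_{L^2}+\|f\|_{L^\infty})^{i/j},&&0<i<j,\label{GN1}\\
\|D^if\|_{L^\infty}&\lesssim\|f\|_{L^\infty}^{1-\vartheta}(\|D^jf\|_{L^2}+\|f\|_{L^\infty})^{\vartheta},&&\vartheta=\tfrac i{j-N/2}\in[0,1).\label{GN2}
\end{align}
For smooth $\Phi$ and uniformly bounded $f_1,f_2$, we also have Moser's inequality
\begin{equation}\label{Moser}
\|\Phi(f_1)-\Phi(f_2)\|_{H^j}\lesssim\|f_1-f_2\|_{H^j}+(\|f_1\|_{H^j}+\|f_2\|_{H^j})\|f_1-f_2\|_{L^\infty}.
\end{equation}

A \emph{cell} is the unit ball or a connected component of an annulus $\{R/2<|x|<R\}$, $R=2,4,8,\dots$. Each cell has the form $R\Omega$, where $R\ge1$ is dyadic and $\Omega$ is one of at most three fixed domains. Consider a family of functions $v$, each defined on a union of cells. We call it \emph{admissible} if it is bounded in $L^\infty$ and the functions
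\[
v_R=v(R\,\cdot)/\|v\|_{L^\infty(R\Omega)}
\]
are equicontinuous on $\overline\Omega$ and uniformly bounded away from $0$.

\begin{lem}\label{lemR}
Let $j\ge2$, $0\le a<j-\frac N2$ and $\delta>0$. Given an admissible family, there exists $C$ such that its elements satisfy
\[
\|\jb x^a\cR_j(v)\|_{L^2}\le\delta\|\jb x^aD^jv\|_{L^2}+C .
\]
\end{lem}

\begin{proof}
The function $\cR_j(v_R)$ is bounded by a sum of products $|D^{i_1}v_R|\cdots|D^{i_l}v_R|$, with $l\ge2$ and positive orders adding up to $j$. Hence
\[
\|\cR_j(v_R)\|_{L^2(\Omega)}\lesssim\sum_{0<i<j}\|D^iv_R\|_{L^{2j/i}(\Omega)}^{j/i}.
\]
Let $0<\delta'<1$. By Ascoli's theorem, each $v_R$ is within $\delta'$ in $L^\infty$ of some element $f$ of a fixed finite set of smooth functions. Applying~\eqref{GN1} to $v_R-f$, we bound the last sum by $\delta''\|D^jv_R\|_{L^2(\Omega)}+C_{\delta'}$, where $\delta''\to0$ as $\delta'\to0$. Scaling back,
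\[
\|\cR_j(v)\|_{L^2(R\Omega)}\lesssim\delta''\|D^jv\|_{L^2(R\Omega)}+C_{\delta'}R^{\frac N2-j}.
\]
We multiply by $R^a$ and sum the squares over the cells.
\end{proof}

We now fix the parameters of $X$. Let $C_0=|\lambda|(1+\frac1\alpha)$ and $p=\max\{\nu,\frac3\alpha\}$, and choose integers
\begin{equation}\label{mn}
d\ge\tfrac N2+3(C_0+3),\qquad m\ge N+16(p+d),\qquad n=m-d .
\end{equation}
Let $\cO_M=\{u\in X;\ \|u\|_X\le M,\ \jb x^\nu|u|\ge1/M\}$. The next lemma is a variant of the local theory of~\cite{CN}.

\begin{lem}\label{lemX}
The group $e^{it\Delta}$ is strongly continuous on $X$, and $g:\cO_M\to X$ is bounded and Lipschitz for every $M$. Consequently, for $u(0)\in\cO$, equation~\eqref{NLS} has a unique maximal solution $u\in C([0,T),\cO)$. If $T<\infty$, then $u$ leaves every $\cO_M$.
\end{lem}

\begin{proof}
On a cell, $f_R=R^\nu u(R\,\cdot)$ satisfies $\|f_R\|_{L^\infty}\lesssim\|u\|_X$ and $\|D^mf_R\|_{L^2}\lesssim R^{\nu+d}\|u\|_X$. By~\eqref{GN2} and~\eqref{mn},
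\begin{equation}\label{ptX}
|D^iu|\lesssim\jb x^{-\nu-\frac{15}{16}i}\|u\|_X,\qquad i\le8 .
\end{equation}
The identity $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$, applied to $D^mu$, shows that $e^{it\Delta}$ is locally bounded and strongly continuous for the seminorm $E$. For $u\in C_c^\infty$ and $|t|\le1$, we estimate the other two terms of the norm by integrating $\partial_te^{it\Delta}u=i\Delta e^{it\Delta}u$ and using~\eqref{ptX}. This gives
\[
\|e^{it\Delta}u\|_X\lesssim\|u\|_X+\Bigl|\int_0^t\|e^{it'\Delta}u\|_X\,dt'\Bigr|,
\]
so that $\|e^{it\Delta}u\|_X\lesssim\|u\|_X$. By truncation and mollification, any $u\in X$ is the $L^2$ limit of test functions with norms $\lesssim\|u\|_X$. The bound therefore extends to $X$. By~\eqref{ptX} again, $e^{it\Delta}u$ is Lipschitz in $t$ for the two $L^\infty$ terms.

If $u\in\cO_M$, the functions $f_R$ take values in a fixed compact subset of $\C\setminus\{0\}$, on which $g$ agrees with a smooth function. Moreover, $g(u)(R\,\cdot)=R^{-\nu-\alpha\nu}g(f_R)$. For $j=m+l$ with $0\le l\le n$, the sequence $R^{n-l-j+\frac N2-\nu}\|f_R\|_{H^j(\Omega)}$ has $\ell^2$ norm $\lesssim\|u\|_X$. Summing~\eqref{Moser} over the cells gives the estimates of $g$ for $E$. Those for the $L^\infty$ terms are immediate. The last assertions follow by the contraction principle.
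\end{proof}

\section{Construction and estimates of the approximate solution}\label{s3}

In this section we assume~\eqref{H1}-\eqref{H2} and write
\[
\tau=-t\in(0,1],\qquad W=\alpha\tau+\phi,\qquad\omega=\min\{W,1\},\qquad z_0=-\tfrac\lambda\alpha\log W .
\]
Thus $U=e^{z_0}$. The function $e^z$ solves~\eqref{NLS} if and only if $\cP(z)=0$, where
\[
\cP(z)=z_t-i(\Delta z+\nabla z\cdot\nabla z)-\lambda e^{\alpha\Re z}.
\]

\begin{lem}\label{lemZ}
There exists $Z\in C^\infty([-1,0)\times\R^N)$ such that
\[
|\partial_x^\beta(Z-z_0)|\lesssim\omega^{\delta-\frac{|\beta|}k},\qquad|\partial_x^\beta\cP(Z)|\lesssim\tau^M\jb x^{-M}
\]
for all $\beta$, all $M\ge0$ and all $0<\delta<\delta_0:=1-\frac2k$.
\end{lem}

\begin{proof}
Fix a closed ball $\mathcal B$ whose interior contains $K$. Fix a smooth function $\chi$ on $\R$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

\Step1 A graded algebra.\quad
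For $a\in\R$, let $\cC^a$ be the space of $c\in C^\infty(\mathcal B,\C)$ such that $|\partial^\beta c|\lesssim\phi^{(a-|\beta|/k)_+}$ for all $\beta$, with the convention $0^0=1$. Clearly $\cC^a\cC^{a'}\subset\cC^{a+a'}$ and $\nabla\cC^a\subset\cC^{a-1/k}$.

We claim that $\phi\in\cC^1$. By~\eqref{H2}, $\phi^{1/k}$ is locally Lipschitz. Thus $\phi\lesssim r^k$ on the ball of center $x$ and radius $r$ whenever $\phi(x)^{1/k}<r\lesssim1$. The derivatives of order $\lceil k\rceil$ are locally bounded, so interpolation on this ball gives $|\partial^\beta\phi(x)|\lesssim r^{k-|\beta|}$ for $|\beta|\le k$. The claim follows by letting $r\downarrow\phi(x)^{1/k}$.

Let $\cA^a$ be the space of finite sums of terms
\[
c(x)W^j(\log W)^l,\qquad j\in\mathbb Z,\quad l\in\{0,1,2,\dots\},\quad c\in\cC^{a-j}.
\]
It is stable under complex conjugation. We have $z_0\in\cA^0$, $W^{\pm1}\in\cA^{\pm1}$, and
\begin{equation}\label{alg}
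\cA^a\cA^{a'}\subset\cA^{a+a'},\qquad\nabla\cA^a\subset\cA^{a-\frac1k},\qquad\partial_t\cA^a=\cA^{a-1}.
\end{equation}
The second property uses $\nabla W=\nabla\phi\in\cC^{1-1/k}$. In the third, equality holds because $\partial_t=-\alpha\partial_W$ and $W^j(\log W)^l$ has a primitive equal to $W^{j+1}$ times a polynomial in $\log W$.

Let $\cS^a$ be the space of smooth functions on $[-1,0)\times\mathcal B$ such that $|\partial_t^l\partial_x^\beta f|\lesssim W^{a-l-|\beta|/k}$ for all $l,\beta$. Since $\phi\le W$, \eqref{alg} shows that $\cA^a\subset\cS^{a'}$ whenever $a'<a$.

\Step2 A formal solution.\quad
The operator $\mathcal Lw=w_t-\alpha\lambda W^{-1}\Re w$ maps $\cA^a$ onto $\cA^{a-1}$. Indeed, $\mathcal Lw=F$ is equivalent to
\[
\partial_t(W\Re w)=W\Re F,\qquad\partial_t\Im w=\Im F+\alpha\mu W^{-1}\Re w,
\]
and these equations can be solved in turn by~\eqref{alg}. Put $w_0=z_0$. For $j\ge1$, choose inductively $w_j\in\cA^{j\delta_0}$ such that
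\[
\mathcal Lw_j=i\Delta w_{j-1}+i\sum_{l=0}^{j-1}\nabla w_l\cdot\nabla w_{j-1-l}+\frac\lambda W\sum_{l=2}^j\frac{\alpha^l}{l!}\sum_{\substack{j_1+\dots+j_l=j\\ j_1,\dots,j_l\ge1}}\Re w_{j_1}\cdots\Re w_{j_l}.
\]
This is possible because $(j-1)\delta_0-\frac2k=j\delta_0-1$, so that the right-hand side belongs to $\cA^{j\delta_0-1}$. Since $\delta_0>0$, the $w_j$ with $j\ge1$ are bounded. Taylor's formula for the exponential then gives
\begin{equation}\label{formal}
\cP(z_0+w_1+\dots+w_J)\in\cS^{J\delta_0-1},\qquad J\ge1 .
\end{equation}

\Step3 Summation.\quad
The functions $\chi(W/\epsilon)$, $0<\epsilon\le1$, are bounded in $\cS^0$. Hence $\chi(W/\epsilon)w_j\to0$ in $\cS^{(j-1)\delta_0}$ as $\epsilon\to0$. Choose $\epsilon_j\downarrow0$ such that the seminorms of order at most $j$ of $\chi(W/\epsilon_j)w_j$ in this space are at most $2^{-j}$, and set
\[
w=\sum_{j\ge1}\chi(W/\epsilon_j)w_j .
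\]
For $\epsilon_1$ small, $w$ vanishes near $\partial\mathcal B$, and we extend it by $0$. Each $(1-\chi(W/\epsilon_j))w_j$ belongs to all the spaces $\cS^a$. Thus $w-\sum_{1\le j\le J}w_j\in\cS^a$ for $J\ge0$ and $a<(J+1)\delta_0$. In particular, $w\in\cS^\delta$ for $\delta<\delta_0$. By~\eqref{formal}, $\cP(z_0+w)\in\cS^a$ for every $a$.

\Step4 Correction in powers of $\tau$.\quad
Let $\nu_0=\min\{2,\alpha\nu\}$ and $\varrho=\tau\jb x^{-\nu_0}$. Let $\cF^j$ be the space of smooth functions on $[-1,0)\times\R^N$ such that
\[
|\partial_x^\beta f|\lesssim\omega^M\varrho^j\jb x^{-|\beta|}\quad\text{for all }\beta,M .
\]
By Step~3 and~\eqref{H1}, $\cP(z_0+w)\in\jb x^{-\nu_0}\cF^0$. If $z\in z_0+w+\cF^0$, then
\[
|\partial_x^\beta\nabla z|\lesssim(\omega\jb x)^{-1-|\beta|},\qquad|\partial_x^\beta e^{\alpha\Re z}|\lesssim\omega^{-1-|\beta|}\jb x^{-\alpha\nu-|\beta|}.
\]
Negative powers of $\omega$ are harmless in $\cF^j$. For such $z$ we therefore have
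\begin{equation}\label{incr}
\cP(z+y)-\cP(z)-y_t\in\jb x^{-\nu_0}\cF^j\quad\text{for all }y\in\cF^j .
\end{equation}
Define $Z_0=z_0+w$, $y_j=-\int_0^t\cP(Z_{j-1})\,dt'$ and $Z_j=Z_{j-1}+y_j$. As $\omega$ increases with $\tau$, \eqref{incr} shows by induction that $y_j\in\cF^j$ and $\cP(Z_j)\in\jb x^{-\nu_0}\cF^j$.

For $j\ge2$, both $\chi(\varrho/\epsilon)y_j$ and its time derivative tend to $0$ in $\cF^{j-2}$ as $\epsilon\to0$. As in Step~3, we find $\epsilon_j'\downarrow0$ such that $Z=Z_0+\sum_{j\ge1}\chi(\varrho/\epsilon'_j)y_j$ satisfies $Z-Z_J\in\cF^J$ and $\partial_t(Z-Z_J)\in\cF^J$ for all $J$. By~\eqref{incr}, $\cP(Z)\in\cF^J$ for all $J$, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and Proposition~\ref{prop3}}\label{s4}

The obstruction for $k\le2$ is a consequence of scaling.

\begin{lem}\label{lemN}
Let $0<k\le2$. Suppose that $h^{-1}\phi(x_0+h^{1/k}\xi)\to\phi_0(\xi)$ locally uniformly as $h\downarrow0$, where $\phi_0$ is continuous and not constant. If $u$ solves~\eqref{NLS}, then $u_h(t,\xi)=h^{\lambda/\alpha}u(ht,x_0+h^{1/k}\xi)$ does not converge to $U_0=(-\alpha t+\phi_0)^{-\lambda/\alpha}$ in $L^{\alpha+1}_{\rm loc}(\{t<0\})$. In particular, $u/U$ does not tend to $1$ at $(0,x_0)$.
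\end{lem}

\begin{proof}
We have $i\Delta u_h=h^{\frac2k-1}(\partial_tu_h-\lambda g(u_h))$. If $u_h\to U_0$, then the right-hand side tends to $0$ in the sense of distributions. So $U_0(t)$ is harmonic and bounded, hence constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
The last assertion is Lemma~\ref{lemN} with $k=2$. For the existence part, let $Z$ be given by Lemma~\ref{lemZ} and set $V=e^Z$. Then $|V|\approx W^{-1/\alpha}$, and $|\partial_x^\beta Z|\lesssim\tau^{-|\beta|/2}$ for $|\beta|\ge1$. We look for $u=V+\varepsilon$, where
\[
\varepsilon=\Phi(\varepsilon):=\int_0^te^{i(t-t')\Delta}\bigl[\lambda G(\varepsilon)-V\cP(Z)\bigr](t')\,dt',\qquad G(\varepsilon)=g(V+\varepsilon)-g(V).
\]
For each integer $J\ge0$ we use the norm
\[
\|f\|_{J,\tau}=\sum_{j\le J}\tau^{j/2}\|\jb x^{J-j}D^jf\|_{L^2}.
\]

\Step1 Estimates at fixed time.\quad
Since $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$, we have
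\begin{equation}\label{e1}
\|e^{i(t-t')\Delta}f\|_{J,\tau}\le C_J\|f\|_{J,\tau}\le C_J(\tau/\tau')^{J/2}\|f\|_{J,\tau'},\qquad0<\tau'=-t'\le\tau .
\end{equation}
By~\eqref{H1}, $\phi$ grows at most polynomially. Sobolev's embedding thus gives $J_0$ such that
\begin{equation}\label{e2}
\|f/V\|_{L^\infty}\lesssim\tau^{-J_0/2}\|f\|_{J_0,\tau}.
\end{equation}
Next, we claim that
\begin{equation}\label{e3}
\|G(\varepsilon)\|_{J,\tau}\le C_J\tau^{-1}\|\varepsilon\|_{J,\tau}\quad\text{if }|\varepsilon|\le\tfrac12|V| .
\end{equation}
To see this, write $G(\varepsilon)=|V|^\alpha V(g(1+\varepsilon/V)-1)$ and tile $\R^N$ by cubes $Q$ of side $\sqrt\tau$. Rescale $Q$ to unit size and divide $V$ by its value at the center. The resulting function and its inverse are bounded in $C^J$, and $|V|^\alpha\lesssim\tau^{-1}$. So~\eqref{Moser} with $f_2=0$ gives
\[
\tau^{j/2}\|D^jG(\varepsilon)\|_{L^2(Q)}\lesssim\tau^{-1}\sum_{i\le j}\tau^{i/2}\|D^i\varepsilon\|_{L^2(Q)}.
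\]
The weight $\jb x$ is comparable to a constant on each $Q$, and~\eqref{e3} follows by summation.

\Step2 Iteration.\quad
Let $\mathcal N_{J,M}(\varepsilon)=\sup_{0<\tau\le T}\tau^{-M}\|\varepsilon(-\tau)\|_{J,\tau}$, where $T\le1$. Suppose that $|\varepsilon|\le\frac12|V|$ on $[-T,0)$. By~\eqref{e1}, \eqref{e3} and Lemma~\ref{lemZ},
\begin{equation}\label{e4}
\mathcal N_{J,M}(\Phi(\varepsilon))\le\frac{C_J}{M-J/2}\,\mathcal N_{J,M}(\varepsilon)+C_{J,M}\le\frac12\mathcal N_{J,M}(\varepsilon)+C_{J,M}
\end{equation}
for all $M\ge M(J)$. The constants do not depend on $T$.

Let $\varepsilon_0=0$ and $\varepsilon_{l+1}=\Phi(\varepsilon_l)$. We first use~\eqref{e4} with $J=J_0$ and one value $M>J_0$. Together with~\eqref{e2}, it shows by induction that $|\varepsilon_l|\le\frac12|V|$ for all $l$, provided $T$ is small. We fix such a $T$. Then~\eqref{e4} gives $\mathcal N_{J,M}(\varepsilon_l)\le2C_{J,M}$ for \emph{all} $J$ and $M\ge M(J)$. Moreover, $|G(\varepsilon_{l+1})-G(\varepsilon_l)|\lesssim\tau^{-1}|\varepsilon_{l+1}-\varepsilon_l|$, so $(\varepsilon_l)$ converges for the norm $\mathcal N_{0,M}$ when $M$ is large.

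The limit satisfies $\varepsilon=\Phi(\varepsilon)$, $|\varepsilon|\le\frac12|V|$, and $\|\varepsilon\|_{J,\tau}\lesssim\tau^M$ for all $J,M$. Thus $u=V+\varepsilon$ solves~\eqref{NLS}. It is continuous with values in every $H^j$, because $\nu>\frac N2$. Estimate~\eqref{mainest} follows from $u/U=e^{Z-z_0}(1+\varepsilon/V)$. Finally, on compact sets disjoint from $K$, the function $1/u$ and all the space derivatives of $u$ are bounded up to $t=0$. By the equation, so are the time derivatives, and $u$ extends smoothly.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm1}$]
Part~(i) follows from Lemma~\ref{lemN}. If $k\ge4$ is even, we modify $A|x|^k$ outside the unit ball so that~\eqref{H1} holds, and apply Theorem~\ref{thm2}.

Conversely, let $u$ be a smooth solution satisfying~\eqref{ratio}. By~(i), it suffices to show that $k$ is an even integer. The function $u/U$ extends continuously to the compact set $[-T,0]\times\{|x|\le\rho\}$. Reducing $\rho$ and $T$, we may assume that $|u/U-1|\le\frac12$ and $T^{1/k}\le\rho/4$. Let $R_\tau$ be the dyadic number with $\rho/2<R_\tau\tau^{1/k}\le\rho$. The functions
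\[
v_\tau(\xi)=\tau^{\frac\lambda\alpha}u(-\tau,\tau^{\frac1k}\xi)=(\alpha+A|\xi|^k)^{-\frac\lambda\alpha}\,\frac uU(-\tau,\tau^{\frac1k}\xi),\qquad|\xi|<R_\tau,
\]
form an admissible family, by the uniform continuity of $u/U$.

Let $0\le\zeta\le1$ be a smooth cutoff, supported in $\{|x|\le\rho/2\}$ and equal to $1$ for $|x|\le\rho/4$. For $j>N+1$, set
\[
Y(t)=\|\zeta D^ju(t)\|_{L^2},\qquad a_j=\frac1\alpha+\frac{j-N/2}k .
\]
All the derivatives of $u$ are bounded for $\rho/4\le|x|\le\rho$. After rescaling, Lemma~\ref{lemR} with $a=0$ and $\delta=1$ therefore gives
\[
\|\zeta\cR_j(u)\|_{L^2}\le\tau^{-1}(Y+C_j\tau^{-a_j}).
\]
For the same reason, the commutator of $\Delta$ and $\zeta$ contributes a bounded term to the derivative of $Y^2$. Since $|dg(u)|\lesssim\tau^{-1}$, we obtain
\[
\frac d{dt}Y^2\le\frac{2C_1}\tau Y^2+C_j\tau^{-1-2a_j},
\]
where $C_1$ does not depend on $j$. If $j$ is so large that $a_j>C_1$, then $Y\lesssim\tau^{-a_j}$. This means that $v_\tau$ is bounded in $H^j(\{|\xi|<1\})$. Hence its limit $(\alpha+A|\xi|^k)^{-\lambda/\alpha}$ is $C^\infty$ near $0$. So is $|\xi|^k$, and $k$ is an even integer.
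\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop3}$]
We use the elementary inequalities
\begin{gather*}
\Re\bigl[(g(z_1)-g(z_2))\overline{(z_1-z_2)}\bigr]\gtrsim(|z_1|+|z_2|)^\alpha|z_1-z_2|^2,\qquad
\Re\bigl[(dg(z_1)z_2)\overline{z_2}\bigr]\ge|z_1|^\alpha|z_2|^2,\\
|dg(z_1)-dg(z_2)|\lesssim(|z_1|+|z_2|)^{\alpha-1}|z_1-z_2| .
\end{gather*}
If $k>2$, $u$ is an $H^1$ solution and $\varepsilon=u-U$, then
\begin{equation}\label{L2}
\frac12\frac d{dt}\|\varepsilon\|_{L^2}^2\ge c\,\mathcal D-\|\Delta U\|_{L^2}\|\varepsilon\|_{L^2},\qquad\mathcal D=\int(|u|+|U|)^\alpha|\varepsilon|^2 .
\end{equation}

\Step1 The case $\gamma>0$.\quad
Since $\frac1\alpha>\frac N{2k}$, we have $k>3$. By scaling,
\begin{equation}\label{three}
|\nabla U|\lesssim\tau^{-\frac1k}|U|,\qquad\|\Delta U\|_{L^2}\lesssim\tau^{\gamma+\frac1k-1},\qquad\|\nabla\Delta U\|_{L^2}\lesssim\tau^{\gamma-1}.
\end{equation}
These are the only estimates of $U$ that we use. They also hold, with $k=k_1$, for the profiles of~\cite[Theorem~1.2]{CMZ}; see Lemma~3.1 there and its proof.

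By~\cite[Proposition~2.1]{CMZ}, equation~\eqref{NLS} is globally well posed in $H^1$ backwards in time, with uniqueness in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. As in that paper, let $u=u_l$ be the solution with $u_l(-\frac1l)=U(-\frac1l)$. By~\eqref{L2},
\[
\|\varepsilon(t)\|_{L^2}^2+\int_t^{-1/l}\mathcal D\lesssim\tau^{2\gamma+\frac2k}.
\]
Next, $\nabla(g(u)-g(U))=dg(u)\nabla\varepsilon+(dg(u)-dg(U))\nabla U$. The energy identity for $\nabla\varepsilon$, justified as in~\cite{Ozawa}, yields
\[
-\frac12\frac d{dt}\|\nabla\varepsilon\|_{L^2}^2+\int|u|^\alpha|\nabla\varepsilon|^2\lesssim\tau^{-\frac1k}\mathcal D^{\frac12}\Bigl(\int(|u|^\alpha+\tau^{-1})|\nabla\varepsilon|^2\Bigr)^{\frac12}+\tau^{\gamma-1}\|\nabla\varepsilon\|_{L^2}.
\]
Therefore
\[
\frac d{d\tau}\|\nabla\varepsilon\|_{L^2}^2\le\frac\gamma\tau\|\nabla\varepsilon\|_{L^2}^2+C\tau^{-\frac2k}\mathcal D+C\tau^{2\gamma-1}.
\]
We multiply by $\tau^{-\gamma}$ and integrate, estimating the term in $\mathcal D$ on dyadic intervals. This gives $\|\nabla\varepsilon\|_{L^2}\lesssim\tau^\gamma$, uniformly in $l$. The backward flow is a contraction in $L^2$, so $(u_l)$ converges in $L^2$, locally uniformly in $t<0$. The limit solves~\eqref{NLS} and satisfies the same bounds. It is continuous in $H^1$ by uniqueness.

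\Step2 The case $\gamma\le0$.\quad
Suppose that $\|\varepsilon(t)\|_{H^1}\to0$. Since $k>\frac{N\alpha}2$, we have $h^{1/\alpha}\varepsilon(ht,h^{1/k}\cdot)\to0$ in $H^1$ as $h\downarrow0$. So $k>2$ by Lemma~\ref{lemN}, and the second estimate in~\eqref{three} holds. Set
\[
b=h^{1-\frac2k},\qquad\varepsilon_h(t,\xi)=b^{-1}h^{\frac1\alpha}\varepsilon(ht,h^{\frac1k}\xi),\qquad-2\le t\le-1 .
\]
Then $\|\nabla\varepsilon_h\|_{L^2}=h^{-\gamma}\|\nabla\varepsilon(ht)\|_{L^2}\to0$. Moreover, $\|\varepsilon_h\|_{L^2}=h^{-\gamma-1/k}\|\varepsilon(ht)\|_{L^2}$ is bounded. This is clear if $\gamma+\frac1k\le0$, and it follows from~\eqref{L2} otherwise. Thus $\varepsilon_h\to0$ in $L^{\alpha+2}$, uniformly in $t$. Passing to the limit in
\[
\partial_t\varepsilon_h=ib\Delta\varepsilon_h+b^{-1}\bigl(g(U+b\varepsilon_h)-g(U)\bigr)+i\Delta U,
\]
we find $\Delta U=0$, which is false.
\end{proof}

\section{Estimates in self-similar variables}\label{s5}

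From now on $\mu\le0$ and $\psi$ is as in Theorem~\ref{thm4}. With part~(ii) in mind, we allow a forcing term $F$, piecewise continuous with values in $X$:
\begin{equation}\label{forced}
u_t=i\Delta u+\lambda g(u)+F,\qquad u(0)=A\psi .
\end{equation}
For a solution with values in $\cO$, we now set $W=|u|^{-\alpha}$ and write $u=W^{-\lambda/\alpha}e^{i\theta}$ with $\theta$ real. With $Q=(\Delta u-iF)/u$, equation~\eqref{forced} becomes
\begin{equation}\label{Wtheta}
W_t=-\alpha+\alpha W\Im Q,\qquad\theta_t=\Re(\bar\lambda Q).
\end{equation}

Let $y(0)$ be the minimum point of $W(0)$. By the implicit function theorem, it continues to a critical point $y(t)$ of $W(t)$ as long as the Hessian stays positive definite. We define the parameters
\[
\sigma=W(t,y),\qquad B=\tfrac12D^2W(t,y),\qquad b=\tfrac1N\tr B,\qquad H=B/b,\qquad\ell=\sqrt{\sigma/b},
\]
and the variables
\[
s=\int_0^t\frac\alpha\sigma\,dt',\qquad\xi=\frac{x-y}\ell,\qquad v=\sigma^{\frac\lambda\alpha}u,\qquad w=\frac W\sigma,\qquad q=\ell^2Q,\qquad\tilde F=\sigma^{1+\frac\lambda\alpha}F .
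\]
In this section $v,w,\theta,q,\tilde F$ are functions of $(s,\xi)$. Thus $v=w^{-\lambda/\alpha}e^{i\theta}$, and
\begin{equation}\label{norm}
w(0)=1,\qquad\nabla w(0)=0,\qquad D^2w(0)=2H,\qquad q=\frac{\Delta v}v-\frac{i\tilde F}{bv}.
\end{equation}
Let $\beta=-\sigma_s/\sigma$, $\kappa=-\ell_s/\ell$, $\eta=y_s/\ell$, and $\cT=\partial_s+\kappa\,\xi\cdot\nabla$. Then
\begin{align}
\cT v&=\eta\cdot\nabla v+\tfrac1\alpha\bigl(ib\Delta v+\lambda g(v)-\lambda\beta v+\tilde F\bigr),\label{eqv}\\
\cT w&=\beta w-1+wf_1,\qquad f_1=b\Im q+\eta\cdot\nabla\log w,\label{eqw}\\
\cT\theta&=f_2,\qquad f_2=\tfrac b\alpha\Re(\bar\lambda q)+\eta\cdot\nabla\theta .\label{eqth}
\end{align}
We evaluate~\eqref{eqw} and its first two derivatives at $\xi=0$, and use~\eqref{norm} and $\ell^2=\sigma/b$. This gives
\begin{gather}
\beta=1-b\Im q(0),\qquad\eta=-\tfrac b2H^{-1}\nabla(w\Im q)(0),\qquad2\kappa=\beta+b_s/b,\label{mod1}\\
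B_s=\tfrac{b^2}2D^2(w\Im q)(0)+\tfrac b2\,\eta\cdot\nabla D^2w(0).\label{mod2}
\end{gather}
Our assumption on the forcing is
\begin{equation}\label{F}
\|\tilde F\|_*:=\sum_{j\le m+n}\|\jb\xi^{2m}D^j\tilde F\|_{L^\infty}\le b^3 .
\end{equation}
Finally, we fix $0<p_0<\min\{2,\alpha\nu\}$. If $(N-2)\alpha<4$, we can and do choose $p_0>\frac{N\alpha}{\alpha+2}$.

\begin{prop}\label{propB}
There exist $A_0$ and $C\ge1$, uniform on a neighborhood of $\psi$ in $X$, with the following property. Let $A\ge A_0$, let $u\in C([0,t_*),\cO)$ solve~\eqref{forced}, and assume~\eqref{F} as long as the parameters are defined. Then they are defined on $[0,t_*)$, and
\begin{gather}
|\beta-1|+|\kappa-\tfrac12|+|\eta|+|b_s/b|\le Cb\le\tfrac1{32},\qquad b^{-1}\le C(A^\alpha+s),\label{c1}\\
|q|\le C\jb\xi^{-1},\qquad w\ge1+C^{-1}\min\{|\xi|^2,|\xi|^{p_0}\}.\label{c2}
\end{gather}
While $s$ is bounded, $u$ stays in some $\cO_M$. If $s\to\infty$ as $t\uparrow t_*$, then
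\begin{equation}\label{c3}
b\sim b_*s^{-\varsigma},\qquad e^{-i\theta(s,0)}v\to(1+|\xi|^2)^{-\frac\lambda\alpha}\quad\text{locally uniformly}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda_-\le\Lambda_+$ be the extreme eigenvalues of $B^{-1}$. Set $h=1/\Lambda_-(0)$ and $\varpi=\Lambda_+(0)/\Lambda_-(0)$. The number $h$ is a constant multiple of $A^{-\alpha}$. On the other hand, $\varpi$ and $v(0)$ do not depend on $A$, up to a constant phase.

We argue by continuity, assuming that
\begin{gather}
\Lambda_-\ge\tfrac1{2h},\qquad\Lambda_+\le4\varpi\Lambda_-,\label{b1}\\
M_1^{-1}\jb\xi^{-p}\le|v|\le2,\qquad\jb\xi|\nabla v|\le M_1|v|,\label{b2}\\
E(v)\le M_2.\label{b3}
\end{gather}
We improve these bounds by choosing first $M_1$ large, then $M_2$ large, and finally $h$ small. In this proof, the constants in $O(\cdot)$ may depend on $M_1$ and $M_2$, while $c$ and $C$ do not. All the constants are independent of $h$ and locally uniform in $\psi$. By~\eqref{b1}, we have $b\le2h$ and $|H|+|H^{-1}|\le C$.

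\Step1 Pointwise bounds.\quad
On each cell, \eqref{b2}-\eqref{b3} give $e^{-CM_1}\le|v_R|\le1$ and $\|D^mv_R\|_{L^2}=O(R^{p+d})$. By~\eqref{GN2} and~\eqref{mn},
\[
D^iv/v=O(\jb\xi^{-\frac{15}{16}i}),\qquad i\le8 .
\]
Together with~\eqref{F}, this gives $D^iq=O(\jb\xi^{-\frac{15}{16}(i+2)})$ for $i\le6$. It follows from~\eqref{mod1}-\eqref{mod2} that $\beta-1$, $\eta$, $b_s/b$, $H_s$ and $\kappa-\frac12$ are $O(b)$. This proves the first parts of~\eqref{c1} and~\eqref{c2} for small $h$. Moreover,
\begin{equation}\label{f12}
|D^if_1|+|D^if_2|=O\bigl(b\jb\xi^{-\frac{15}{16}(i+1)}\bigr),\qquad i\le6 .
\end{equation}

\Step2 The inner region.\quad
Fix $R\ge1$. For $|\xi|\le R$ and $1\le i\le6$,
\[
\cT D^iw=(\beta-i\kappa)D^iw+O_R(b),\qquad\cT D^i\theta=-i\kappa D^i\theta+O_R(b).
\]
We have $\beta-3\kappa\le-\frac38$, $\kappa\ge\frac38$ and $|b_s/b|\le\frac18$. The backward characteristics of $\cT$ stay in $\{|\xi|\le R\}$. Integrating along them,
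\begin{equation}\label{inner}
\sum_{i=3}^6|D^iw|+\sum_{i=1}^6|D^i\theta|\le C_Re^{-s/4}+O_R(b),\qquad|\xi|\le R .
\end{equation}
By~\eqref{norm} and Taylor's formula, there exists $r_0\in(0,1]$, independent of $M_1$ and $M_2$, such that for small $h$
\begin{equation}\label{core}
w\ge1+c|\xi|^2,\qquad w+|\nabla w|+|\nabla\theta|\le C,\qquad|\xi|\le r_0 .
\end{equation}

\Step3 The outer region.\quad
Let $L=\log(w-1)$. Each characteristic in $\{|\xi|\ge r_0\}$ starts either on $\{|\xi|=r_0\}$ or at $s=0$. At its starting point, \eqref{core} and the assumptions on $\psi$ give
\[
c|\xi|^{\alpha\nu}\le w-1\le C|\xi|^{\alpha\nu},\qquad|\xi|(|\nabla L|+|\nabla\theta|)\le C .
\]
By~\eqref{eqw},
\[
\cT L=1+\frac w{w-1}(\beta-1+f_1).
\]
As long as $w-1$ exceeds half its starting value, $\cT L=1+O(h)>0$. This therefore remains true along the whole characteristic. Since $\cT\log|\xi|=\frac12+O(h)$, the function $L-p_0\log|\xi|$ increases and $L-\alpha p\log|\xi|$ decreases. Hence
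\begin{equation}\label{outer}
c|\xi|^{p_0}\le w-1\le C|\xi|^{\alpha p},\qquad|\xi|\ge r_0 .
\end{equation}
The operators $\cT$ and $|\xi|\nabla$ commute, so~\eqref{f12} and~\eqref{outer} yield
\[
|\cT(|\xi|\nabla L)|\le O(h)\bigl(|\xi|^{-p_0}\,|\xi||\nabla L|+|\xi|^{-\frac78}\bigr),\qquad|\cT(|\xi|\nabla\theta)|\le O(h)|\xi|^{-\frac78}.
\]
Along a characteristic, $|\xi|$ grows exponentially. By Gronwall's lemma, $|\xi|(|\nabla L|+|\nabla\theta|)\le C$ for small $h$. We have proved that
\[
c\jb\xi^{-p}\le|v|\le1,\qquad\jb\xi|\nabla v|\le C|v|\qquad\text{on }\R^N .
\]
This improves~\eqref{b2} when $M_1$ is large. The second part of~\eqref{c2} follows from~\eqref{core} and~\eqref{outer}.

\Step4 The energy.\quad
Let $j=m+l$ and $a=n-l$ with $0\le l\le n$, so that $j-a\ge d$. We apply $D^j$ to~\eqref{eqv} and take the scalar product with $\jb\xi^{2a}D^jv$. This is justified by approximating the data and the source term of the linear equation satisfied by $D^mu$. The Laplacian contributes at most
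\[
Cab\,\|\jb\xi^aD^jv\|_{L^2}\|\jb\xi^{a-1}D^{j+1}v\|_{L^2}.
\]
This term is absent for $l=n$, and it is $O(h)E(v)^2$ otherwise. The term in $\eta$ is also $O(h)E(v)^2$, and the term $-\lambda\beta v$ has a favorable sign. Since $|v|\le1$, we obtain
\begin{align*}
\frac12\frac d{ds}\|\jb\xi^aD^jv\|_{L^2}^2\le{}&\bigl(\kappa(\tfrac N2+a-j)+C_0\bigr)\|\jb\xi^aD^jv\|_{L^2}^2+O(h)E(v)^2\\
&+CE(v)\bigl(\|\jb\xi^a\cR_j(v)\|_{L^2}+1\bigr).
\end{align*}
The first coefficient is at most $-3$ by~\eqref{mn}. The functions satisfying~\eqref{b2} form an admissible family that depends only on $M_1$. We sum over $l$ and apply Lemma~\ref{lemR} with $\delta$ small. The result is
\[
\frac d{ds}E(v)^2\le-2E(v)^2+C(M_1),
\]
which improves~\eqref{b3} when $M_2$ is large.

\Step5 The law for $B$.\quad
Let $\rho=e^{-s/4}+b$ and $P_l=H^l\xi\cdot\xi$. By~\eqref{norm} and~\eqref{inner}, on the unit ball, $w=1+P_1+O(\rho)$ in $C^6$ and $\nabla\theta=O(\rho)$ in $C^5$. From $v=w^{-\lambda/\alpha}e^{i\theta}$ and~\eqref{F} we compute
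\begin{equation}\label{wq}
w\Im q=-\frac\mu\alpha\Delta w+\frac{\mu(\alpha+2)}{\alpha^2}\frac{|\nabla w|^2}w+w\Delta\theta-\frac2\alpha\nabla w\cdot\nabla\theta+O(b^2),
\end{equation}
where the error is measured in $C^2$. If $\mu<0$, then~\eqref{mod2} and~\eqref{wq} give
\begin{equation}\label{lawneg}
B_s=\frac{4\mu(\alpha+2)}{\alpha^2}B^2+O(b^2\rho).
\end{equation}

If $\mu=0$, we need the next order. Set $c_0=(\alpha+1)/\alpha^2$ and $\rho'=e^{-s/4}+b^2$, so that $\rho^2=O(\rho')$. By~\eqref{mod1} and~\eqref{wq}, $\eta=O(b\rho)$. Since $\tr H=N$, we have in $C^4$
\[
\Re q=-\frac{2N}{\alpha(1+P_1)}+\frac{4c_0P_2}{(1+P_1)^2}+O(\rho).
\]
In the Taylor expansion of the main term, the parts of degrees $2$ and $4$ are
\[
q_2=\tfrac{2N}\alpha P_1+4c_0P_2,\qquad q_4=-\tfrac{2N}\alpha P_1^2-8c_0P_1P_2 .
\]
Let $\theta_j$ be the part of degree $j$ in the Taylor expansion of $\theta$ at $0$. For $j=2,4$, \eqref{eqth} gives $\partial_s\theta_j+\frac j2\theta_j=\frac b\alpha q_j+O(b\rho)$. Moreover, $\partial_s(bq_j)=O(b^2)$. Hence
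\[
\theta_2=\tfrac b\alpha q_2+O(\rho'),\qquad\theta_4=\tfrac b{2\alpha}q_4+O(\rho').
\]
By~\eqref{wq}, the quadratic part of $w\Im q$ is $P_1\Delta\theta_2+\Delta\theta_4-\frac2\alpha\nabla P_1\cdot\nabla\theta_2+O(\rho')$. We use $\Delta P_l=2\tr H^l$ and $\nabla P_l\cdot\nabla P_{l'}=4P_{l+l'}$ to find
\begin{align*}
P_1\Delta q_2&=\bigl(\tfrac{4N^2}\alpha+8c_0\tr H^2\bigr)P_1,\\
\tfrac12\Delta q_4&=-\bigl(\tfrac{4N^2}\alpha+8c_0\tr H^2\bigr)P_1-8N\bigl(\tfrac1\alpha+c_0\bigr)P_2-32c_0P_3,\\
-\tfrac2\alpha\nabla P_1\cdot\nabla q_2&=-\tfrac{16N}{\alpha^2}P_2-\tfrac{32c_0}\alpha P_3 .
\end{align*}
The terms in $P_1$ cancel. The last term in~\eqref{mod2} is $O(b^2\rho^2)$. Therefore
\begin{equation}\label{lawzero}
B_s=-c_1(\tr B)B^2-c_2B^3+O(b^2\rho'),\qquad c_1=\frac{8(2\alpha+3)}{\alpha^3},\quad c_2=\frac{32(\alpha+1)^2}{\alpha^4}.
\end{equation}

\Step6 Conclusion.\quad
The functions $\Lambda_\pm$ are locally Lipschitz. For almost every $s$, $\Lambda_\pm'=(B^{-1})_se\cdot e$, where $e$ is a corresponding unit eigenvector. By~\eqref{lawneg}-\eqref{lawzero},
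\begin{equation}\label{eig}
\Lambda_\pm'=
\begin{cases}
b_*^{-1}+O(\rho)&\mu<0,\\
Nc_1b+c_2/\Lambda_\pm+O(\rho')&\mu=0 .
\end{cases}
\end{equation}
Let $I(s)=s$ if $\mu<0$, and $I(s)=\int_0^sb$ if $\mu=0$. For small $h$, \eqref{eig} implies
\begin{equation}\label{eig2}
\Lambda_-\ge\frac3{4h}+cI,\qquad\Lambda_+-\Lambda_-\le\frac\varpi h+O\Bigl(\int_0^sb\,dI\Bigr)\le\frac\varpi h+cI .
\end{equation}
Thus $\Lambda_+\le3\varpi\Lambda_-$, and~\eqref{b1} is improved. The bound for $b^{-1}$ in~\eqref{c1} also follows from~\eqref{eig}. In particular, $B$ does not degenerate for finite $s$, and~\eqref{b1}--\eqref{b3} hold on all of $[0,t_*)$.

While $s$ is bounded, so are $t$, $\sigma^{\pm1}$, $\ell^{\pm1}$, $y$ and $u_t/u=iQ+\lambda|u|^\alpha$. Hence $|u|\approx\jb x^{-\nu}$, and~\eqref{b2}-\eqref{b3} show that $u$ stays in some $\cO_M$.

Finally, suppose that $s\to\infty$. If $I$ were bounded, then $\mu=0$ and $\Lambda_+$ would be bounded by~\eqref{eig}. So $b$ would be bounded below, which contradicts the boundedness of $I$. Thus $I\to\infty$, and~\eqref{eig2} gives $b\to0$ and $\Lambda_+-\Lambda_-=o(\Lambda_-)$. In other words, $H$ tends to the identity and $b\Lambda_-\to1$. By~\eqref{eig}, $\Lambda_-'\to b_*^{-1}$ if $\mu<0$, and $(\Lambda_-^2)'\to2(Nc_1+c_2)=b_*^{-2}$ if $\mu=0$. This proves the first part of~\eqref{c3}. The second follows from~\eqref{norm} and~\eqref{inner}.
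\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{s6}

\begin{proof}[Proof of part~{\rm(i)}]
We apply Proposition~\ref{propB} with $F=0$ to the maximal solution given by Lemma~\ref{lemX}. The blow-up alternative shows that $s$ ranges over $[0,\infty)$. Since $\beta\to1$ and $\kappa\to\frac12$, the time $T=\frac1\alpha\int_0^\infty\sigma\,ds$ is finite, and
\[
\sigma\sim\alpha(T-t),\qquad s\sim|\log(T-t)|\sim2|\log\ell| .
\]
As $|y_s|\lesssim b\ell$, the point $y$ has a limit $x_*$, and $|y-x_*|=o(\ell)$. Now~\eqref{profile} follows from~\eqref{c3}. The convergence is uniform on $\R^N$ because~\eqref{c2} gives
\begin{equation}\label{decay}
|v|\lesssim\jb\xi^{-p_0/\alpha}.
\end{equation}

Let $s_1$ be large, and use the index $1$ for the values at $s_1$. Suppose that $|x-x_*|\ge\ell_1$. The corresponding $\xi$ satisfies $|\xi|\ge\frac12e^{3(s-s_1)/8}$ for $s\ge s_1$. Therefore
\[
\int_{t_1}^T|Q(t,x)|\,dt=\frac1\alpha\int_{s_1}^\infty b|q|\,ds\lesssim b_1 .
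\]
By~\eqref{Wtheta}, $W(t,x)$ and $\theta(t,x)$ have limits as $t\uparrow T$, and
\[
W(t,x)=(1+O(b_1))W(t_1,x)-(1+O(b_1))\alpha(t-t_1),\qquad t_1\le t\le T .
\]
We have $\alpha(T-t_1)\sim\sigma_1$, and $W(t_1,x)\ge(1+c)\sigma_1$ by~\eqref{c2}. Thus $W(t,x)\gtrsim W(t_1,x)$, so $u$ is bounded and converges for $|x-x_*|\ge\ell_1$. If $|x-x_*|=\ell_1$, then $W(t_1,x)\sim2\sigma_1$ by~\eqref{c3}. Hence $W(T,x)\sim\sigma_1=b_1|x-x_*|^2$, which is~\eqref{final}.
\end{proof}

\begin{proof}[Proof of part~{\rm(ii)}]
Let $r=\alpha+2$ and $\vartheta=N(\frac12-\frac1r)$. The assumption $(N-2)\alpha<4$ means that $\vartheta<1$. We use two standard facts, see~\cite{Caz}. First, $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\vartheta}$. Second, equation~\eqref{NLS} is locally well posed in $H^1$, and by Strichartz's estimates a solution persists as long as its $L^r$ norm is bounded. We also need the local smoothing estimate of Constantin-Saut, Sj\"olin and Vega, see~\cite{KPV}. In dual form it reads
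\begin{equation}\label{smooth}
\Bigl\||\nabla|^{\frac12}\int e^{-it\Delta}G(t)\,dt\Bigr\|_{L^2}\lesssim R^{\frac12}\|G\|_{L^2_tL^2_x}
\end{equation}
whenever all the $G(t)$ are supported in one ball of radius $R$.

\Step1 Decomposition.\quad
Fix $A\ge A_0$, where $A_0$ is so large that $\sigma(0)\le1$. Let $u$ be the $H^1$ solution with initial value $u_0$. We write $u=\tilde u+\varepsilon$, where $\tilde u$ solves~\eqref{forced} with a forcing that we now define. All the parameters refer to $\tilde u$, and the index $j$ denotes their values at $s=j$.

Let $R_j=R_0e^{\delta j}$, where $\delta>0$ and $R_0\ge1$ are chosen below. Let $\mathcal B_j$ be the ball of center $y_j$ and radius $R_j\ell_j$. Let $\zeta_j$ be a standard compactly supported mollifier at scale $\ell_j/R_j^2$. For $t_j\le t<t_{j+1}$ we set
\[
G=g(u)-g(\tilde u),\qquad\Pi_jG=\zeta_j*(\mathbf 1_{\mathcal B_j}G),\qquad F=\lambda\Pi_jG .
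\]
The operator $\Pi_j:L^{r'}\to X$ is bounded. By Lemma~\ref{lemX}, this defines $\tilde u$ locally, one interval after another. Moreover,
\begin{equation}\label{duh}
\varepsilon(t)=e^{it\Delta}(u_0-A\psi)+\lambda\sum_j\int_{I_j}e^{i(t-t')\Delta}(1-\Pi_j)G(t')\,dt',
\end{equation}
where $I_j=[t_j,t_{j+1})\cap[0,t]$.

Let $0<\delta_1\le1$. We take $u_0$ so close to $A\psi$ in $H^1$ that the first term in~\eqref{duh} has $L^r$ norm at most $\delta_1/4$ for all $t$. We argue by continuity, assuming that
\begin{equation}\label{b4}
\|\tilde F\|_*\le b^3,\qquad\|\varepsilon\|_{L^r}\le\delta_1,
\end{equation}
and we improve both bounds by a factor $2$. The constants below do not depend on $j$, $R_0$ or $\delta_1$.

By Proposition~\ref{propB}, on $I_j$ the parameters $\sigma,b,\ell$ are comparable to $\sigma_j,b_j,\ell_j$, and $|y-y_j|\le\ell_j/2$. Furthermore,
\[
|I_j|\lesssim\sigma_j\le e^{-j/2},\qquad1\le b_j^{-1}=\ell_j^2/\sigma_j\lesssim1+j .
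\]
We have $|G|\lesssim(|\tilde u|^\alpha+|\varepsilon|^\alpha)|\varepsilon|$ and $p_0r/\alpha>N$. By~\eqref{decay} and H\"older's inequality, there exists $c>0$ such that, on $I_j$,
\begin{equation}\label{G}
\begin{gathered}
\|G\|_{L^{r'}}\lesssim(1+j)\sigma_j^{\vartheta-1}\delta_1,\\
\|G\|_{L^{r'}(\R^N\setminus\mathcal B_j)}\lesssim\bigl((1+j)\sigma_j^{\vartheta-1}R_j^{-c}+\delta_1^\alpha\bigr)\delta_1 .
\end{gathered}
\end{equation}

\Step2 Estimate of the forcing.\quad
On $I_j$, $\tilde F$ is supported in $\{|\xi|\lesssim R_j\}$. By Young's inequality and~\eqref{G}, there exists $C_1=C_1(N,m)$ such that
\[
\|\tilde F\|_*\lesssim R_j^{C_1}\sigma_j^{1+\frac1\alpha}\ell_j^{-\frac N{r'}}\|G\|_{L^{r'}}\lesssim(1+j)R_j^{C_1}\sigma_j^{\frac{1-\vartheta}\alpha}\delta_1 .
\]
We fix $\delta=\frac{1-\vartheta}{4\alpha C_1}$. The right-hand side then decays exponentially in $j$. It is at most $b^3/2$ if $\delta_1$ is small in terms of $R_0$.

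\Step3 Estimate of $\varepsilon$.\quad
We split $(1-\Pi_j)G=\mathbf 1_{\R^N\setminus\mathcal B_j}G+(1-\zeta_j*)(\mathbf 1_{\mathcal B_j}G)$. By the dispersive estimate and~\eqref{G}, the contribution of the first part to~\eqref{duh} has $L^r$ norm
\[
\lesssim\bigl((1+j)R_j^{-c}+\sigma_j^{1-\vartheta}\delta_1^\alpha\bigr)\delta_1 .
\]
For the second part, we fix $t$ and consider the linear operator
\[
\mathcal KG=\int_{I_j}e^{i(t-t')\Delta}(1-\zeta_j*)(\mathbf 1_{\mathcal B_j}G(t'))\,dt' .
\]
Choose $r<r_1<\infty$ with $\vartheta_1=N(\frac12-\frac1{r_1})<1$, and $2\le a<\infty$ with $\vartheta_1+\frac1a<1$. The dispersive estimate gives
\[
\|\mathcal KG\|_{L^{r_1}}\lesssim\sigma_j^{1-\vartheta_1-\frac1a}\|G\|_{L^aL^{r_1'}}.
\]
The symbol of $1-\zeta_j*$ is bounded by $C(\ell_j/R_j^2)^{1/2}$ times that of $|\nabla|^{1/2}$. So~\eqref{smooth} gives
\[
\|\mathcal KG\|_{L^2}\lesssim\ell_jR_j^{-\frac12}\|G\|_{L^2L^2}\lesssim\sigma_j^{1-\frac1a}(b_jR_j)^{-\frac12}\|G\|_{L^aL^2}.
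\]
By complex interpolation and~\eqref{G}, with $c'=\frac12(1-\vartheta/\vartheta_1)>0$,
\[
\|\mathcal KG\|_{L^r}\lesssim\sigma_j^{1-\vartheta-\frac1a}(b_jR_j)^{-c'}\|G\|_{L^aL^{r'}}\lesssim(1+j)^2R_j^{-c'}\delta_1 .
\]
We sum over $j$, and choose first $R_0$ large and then $\delta_1$ small. This yields $\|\varepsilon(t)\|_{L^r}\le\delta_1/2$.

\Step4 Conclusion.\quad
The function $\|\varepsilon\|_{L^r}$ is continuous and $\|\tilde F\|_*$ is right continuous. The improved bounds hold at $t=0$ and, by the same estimates, at the right endpoint of any interval on which~\eqref{b4} holds. Hence~\eqref{b4} holds as long as $u$ and $\tilde u$ exist. While $s$ is bounded, $\tilde u$ stays in some $\cO_M$ and $\|u\|_{L^r}$ is bounded, so both solutions can be continued. Therefore $s$ ranges over $[0,\infty)$.

As in part~(i), the corresponding time $T$ is finite and $\tilde u$ satisfies~\eqref{profile}. By~\eqref{decay} and dominated convergence, it does so in $L^r$. After the rescaling in~\eqref{profile}, the $L^r$ norm of $\varepsilon$ is
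\[
\lesssim\sigma^{\frac1\alpha}\ell^{-\frac Nr}\delta_1\le\sigma^{\frac{1-\vartheta}\alpha}\delta_1\longrightarrow0 .
\]
Thus $u$ satisfies~\eqref{profile} in $L^r$. In particular, $\|u(t)\|_{L^r}^\alpha\gtrsim\sigma^{\vartheta-1}\to\infty$, so that $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow T$.
\end{proof}

\end{document}
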